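\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\lea}{\textup{\textsc{lea}}}
\newcommand{\slec}{\textup{\textsc{sle}}-complete}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Hardness for Laplacians of Simplicial Complexes\\
via an Isometric Reduction}
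\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear equations in the boundary operators and combinatorial
Laplacians of 2-dimensional simplicial complexes. Ding, Kyng, Probst
Gutenberg, and Zhang proved that general sparse linear equations reduce to
these in nearly-linear time.

This paper gives a short, self-contained proof of their theorem. We compute
the columns of the input matrix by rounds of the operation
$(p,q)\mapsto(p+q,p-q)$, and we replace each addition by a fixed gadget with
seven new vertices. The rounds are orthogonal up to scale, so the reduction
preserves least-squares problems exactly. It needs no edge weights, loses no
accuracy, and treats feasible and infeasible equations by the same argument.
\end{abstract}

\section{Introduction}

\subsection{Simplicial Complexes and Combinatorial Laplacians}

A 2-complex is made of vertices, edges, and triangles. Its boundary
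operators $\partial_1$ and $\partial_2$ are the signed vertex--edge and
edge--triangle incidence matrices. Equations in the graph Laplacian
$\calL_0=\partial_1\partial_1^\top$ can be solved in nearly-linear
time~\cite{ST14}. One dimension higher is the combinatorial Laplacian
$\calL_1=\partial_1^\top\partial_1+\partial_2\partial_2^\top$, whose kernel
represents the first homology of the complex. No comparable solver is known
for it.

\subsection{Hardness Results Based on Linear Equations}

Kyng and Zhang~\cite{KZ17} showed that several structured classes of linear
equations are as hard as general ones. A class is called
\emph{sparse-linear-equation complete} if every integer system reduces to it
in nearly-linear time, with at most a polynomial loss in entry size,
condition number, and accuracy. Ding, Kyng, Probst Gutenberg, and
Zhang~\cite{DKGZ22} added 2-complexes to the list.

\begin{theorem}[Informal, \cite{DKGZ22}]\label{thm:informal}
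Both the boundary operators $\partial_2$ and the combinatorial Laplacians
$\calL_1$ of 2-complexes form sparse-linear-equation complete classes.
\end{theorem}

Their proof first passes through two normal forms to \emph{difference-average}
equations. It then encodes each variable by a punctured sphere with tubes.
Errors and eigenvalues are estimated for each of these two parts. Infeasible
systems need a further argument, because auxiliary equations change the
least-squares solution. For these, the edges receive weights computed from
shortest-path trees, and the output is a weighted operator
$W^{1/2}\partial_2$ \cite[Section~6]{DKGZ22}.

\subsection{Our Contributions}

We prove Theorem~\ref{thm:informal} directly from general matrices, using
only elementary linear algebra. The proof consists of one construction, three
identities (Lemma~\ref{lem:identities}), and one norm estimate
(Claim~\ref{clm:peel}). There are no weights or error parameters to choose,
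and there is no separate infeasible case.

The argument also gives somewhat more than the original. The output is always
an unweighted boundary operator, and its complex depends only on the input
matrix. The right-hand side may be any real vector. Accuracy $\epsilon$ for
the new system gives accuracy $\epsilon$ for the old one. This includes
$\epsilon=0$, which \cite{DKGZ22} obtains for feasible systems only. Finally,
vertex degrees are bounded, so $\calL_1$ is sparse as well.

The price is in the lower-order factors. For $N$ nonzero entries of magnitude
at most $U$, our complex is larger than that of \cite{DKGZ22} by a factor
$O(\log^2(2NU))$. We also make no attempt to optimize the polynomial in the
condition number bound.

\subsection{Related Works}

\paragraph{Encoding Matrices by Complexes.}
Representing linear relations by loops and attached cells is classical
\cite{Hat02}. Edelsbrunner and Parsa~\cite{EP14} reduced sparse matrix rank
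over a finite field to Betti numbers. Newman~\cite{New17} built
bounded-degree complexes with prescribed torsion from gadgets that double and
add loops. We take the use of tubes from \cite{DKGZ22}, which credits it to
Maxwell and Nayyeri~\cite{MN21}. The seven central triangles of our gadget are
the lines of the Fano plane, and form half of the well-known seven-vertex
torus~\cite{Csa49}.

\paragraph{Norm-Preserving Reductions.}
Kyng and Zhang~\cite{KZ17} expand coefficients in binary, as we do, and use
weights to preserve a least-squares objective. Leditto~\cite{Led26} adapts
the construction of \cite{DKGZ22} to prove quantum hardness on unweighted
complexes. That adaptation keeps the difference-average step and preserves the
minimum-norm solution of a feasible system. Our isometry acts on right-hand
sides instead. Lemma~\ref{lem:network} borrows two familiar ideas: placing a
matrix inside an orthogonal circuit, as in quantum
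block-encodings~\cite{GSLW19}, and keeping unwanted outputs, as in reversible
computation~\cite{Ben73}. To our knowledge, what is new here is to combine
such a circuit with a gadget that preserves its orthogonality.

\subsection{Organization of the Remaining Paper}

Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:main} states
the results. Section~\ref{sec:reduction} constructs and analyzes the reduction
to $\partial_2$. Appendix~\ref{sec:laplacian} passes to $\calL_1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial Homology}

A \emph{2-complex} is a finite family of sets of size at most three that is
closed under taking subsets. Real vectors indexed by its oriented edges and
triangles are called \emph{1-chains} and \emph{2-chains}. Reversing an
orientation changes the sign. The boundary operators are
\[
\partial_1[u,v]=v-u,\qquad \partial_2[u,v,w]=[u,v]+[v,w]-[u,w],
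\]
and they satisfy $\partial_1\partial_2=0$. A \emph{loop} $C$ is an oriented
simple cycle of edges, and $|C|$ is its length. We identify $C$ with the sum
of its oriented edges, so $\partial_1C=0$ and the reversed loop is $-C$.

\subsection{Notation for Matrices and Vectors}

We write $e_i$ for the standard basis vectors. For a matrix $A$, the number of
nonzero entries is $\nnz(A)$, and the largest magnitude of an entry is
$\norm{A}_{\max}$. The orthogonal projection onto $\im(A)$ is $\Pi_A$. The
condition number is $\kappa(A)=\sigma_{\max}(A)/\sigma_{\min}(A)$, where
$\sigma_{\min}$ is the least \emph{nonzero} singular value. A nonzero integer
matrix has $\sigma_{\max}(A)\ge1$, and therefore
$1/\sigma_{\min}(A)\le\kappa(A)$. Logarithms have base two.

\subsection{Systems of Linear Equations}

We use the definitions of \cite{KZ17,DKGZ22} and count arithmetic operations
in the Real RAM model. The notation $\Otil$ suppresses polylogarithmic factors
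in the number of nonzeros, the entry size, the condition number, and
$1/\epsilon$.

\begin{definition}
A solution to $\lea(A,b,\epsilon)$ is a vector $x$ with
$\norm{Ax-\Pi_Ab}_2\le\epsilon\norm{\Pi_Ab}_2$. We allow $\epsilon=0$, which
is the exact least-squares problem.
\end{definition}

Let $\calG$ be the class of integer matrices without zero rows or columns, and
let $\calB_2$ be the class of operators $\partial_2$ of 2-complexes.

\begin{definition}\label{def:slec}
$\lea$ over a class $\calM$ is \emph{sparse-linear-equation complete}
(\slec) if each instance $\lea(A,b,\epsilon)$ with $A\in\calG$ and
$\epsilon\in(0,1]$ can be turned into an instance $\lea(M,\gamma,\epsilon')$
with $M\in\calM$ such that:
\begin{enumerate}
\item $\nnz(M)=\Otil(\nnz(A))$, and $\Otil(\nnz(A))$ time suffices both to
build the new instance and to convert any solution of it into a solution of
the old one;
\item $1/\epsilon'$, $\kappa(M)$, $\norm{M}_{\max}$, and $\norm{\gamma}_{\max}$
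are polynomially bounded in $\nnz(A)$, $1/\epsilon$, $\kappa(A)$,
$\norm{A}_{\max}$, and $\norm{b}_{\max}$.
\end{enumerate}
\end{definition}

For such a class and any constant $c\ge1$, a solver with runtime
$\Otil(\nnz(M)^c)$ gives a solver for $\calG$ with runtime $\Otil(\nnz(A)^c)$.

\section{Main Results}\label{sec:main}

The two halves of Theorem~\ref{thm:informal} read formally as follows.

\begin{theorem}\label{thm:boundary}
$\lea$ over $\calB_2$ is \slec.
\end{theorem}

\begin{theorem}\label{thm:laplacian}
$\lea$ over the combinatorial Laplacians $\calL_1$ of 2-complexes is \slec.
\end{theorem}

From now on, fix a $d\times n$ matrix $A\in\calG$, and put $N=\nnz(A)$ and
$U=\norm{A}_{\max}$. Theorem~\ref{thm:boundary} is immediate from the next
statement.

\begin{theorem}\label{thm:reduction}
For any $b\in\R^d$, we can compute in time $O(N\log(2U)\log^2(2NU))$ a
2-complex $\calK$ and a 1-chain $\gamma$ with the following properties.
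\begin{enumerate}
\item $\calK$ depends only on $A$, has $O(N\log(2U)\log^2(2NU))$ simplices,
and has vertex degrees at most $14$.
\item For every $\epsilon\in[0,1]$, a solution to
$\lea(\partial_2,\gamma,\epsilon)$ can be converted in time $O(n)$ into a
solution to $\lea(A,b,\epsilon)$.
\item $\kappa(\partial_2)\le\poly(N,U)\,\kappa(A)$,
$\ \norm{\gamma}_{\max}\le\poly(N,U)\norm{b}_{\max}$, and $\partial_1\gamma=0$.
\end{enumerate}
\end{theorem}

\subsection{Overview of Our Proof}

\paragraph{Encoding the Columns.}
We start with one loop for each row of $A$ and think of these loops as
$e_1,\dots,e_d$. A fixed gadget takes two loops and creates a third that
equals their sum modulo boundaries. Repeating it gives a loop for each column
of $A$. We fill that loop with a cone, and the flow on the cone is the
corresponding variable.

\paragraph{Preserving the Norm.}
Each loop stands for a vector $a\in\Z^d$, and its edges add a multiple of
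$aa^\top$ to a quadratic form on $\R^d$. This form determines the norm in
which the new system measures $Ax-b$. We want it to be a multiple of the
identity. So whenever we form $p+q$ we also form $p-q$, and the cross terms
cancel:
\begin{equation}\label{eq:parallelogram}
(p+q)(p+q)^\top+(p-q)(p-q)^\top=2\,(pp^\top+qq^\top).
\end{equation}

\paragraph{Bounding the Condition Number.}
The construction has logarithmically many rounds. We can afford to lose a
constant factor in each, so a crude estimate suffices.

\section{Reducing Solvers for $\calG$ to $\calB_2$}\label{sec:reduction}

\subsection{Computing the Columns by Sums and Differences}

A \emph{round} transforms a list of vectors in $\Z^d$. It appends some zero
vectors, divides the whole list into ordered pairs, and replaces each pair
$(p,q)$ by the two vectors $p+q$ and $p-q$. We record only how the positions
are paired, and never write down the vectors.

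Let $s\le N\log(2U)$ be the total number of ones in the binary expansions of
the numbers $|A(i,j)|$, and let
$T=2\lceil\log s\rceil+2\lfloor\log U\rfloor+1$. Note that $d,n\le s$ and
$2^T\le8s^2U^2$.

\begin{lemma}\label{lem:network}
In time $O(sT^2)$ we can find $T$ rounds that take the list $e_1,\dots,e_d$ to
a list containing the columns $Ae_1,\dots,Ae_n$ in distinct, known positions.
Every list along the way has length $O(sT)$.
\end{lemma}

\begin{proof}
Write $A$ as a sum of $s$ terms $\pm2^ke_ie_j^\top$ with $0\le k\le\log U$. We
mark some entries as \emph{live}, initially all of them. In one round, a live
entry $p$ can be kept or duplicated by using the pair $(p,0)$ with a new zero.
It can be negated by using the pair $(0,p)$, or added to another live entry by
pairing the two. Unwanted outputs stay in the list but are not live. Entries
that are not live are paired arbitrarily, with one more zero if their number
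is odd.

In the first $\lceil\log s\rceil$ rounds, duplicate until there is one live
copy of $e_i$ for each term in row $i$. Use one round to give each copy the
sign of its term. Duplicating and then adding doubles an entry, so
$2\lfloor\log U\rfloor$ more rounds turn each copy into the required
$\pm2^ke_i$. In the last $\lceil\log s\rceil$ rounds, add up the terms of each
column along a balanced binary tree. A round appends at most $s+1$ zeros,
which gives the bounds on length and time.
\end{proof}

\subsection{Reduction Algorithm}

We use three building blocks, with all indices in $\Z_7$. Adding a triangle
includes adding its edges.
\begin{itemize}
\item A \emph{cone} on a loop $P=(u_0,\dots,u_6)$ has a new vertex $o$ and the
seven triangles $[o,u_k,u_{k+1}]$. The edges at $o$ are its \emph{spokes}.
\item A \emph{tube} from $P=(u_0,\dots,u_6)$ to a vertex-disjoint loop
$H=(v_0,\dots,v_6)$ has seven \emph{outer} triangles $[u_k,v_k,u_{k+1}]$ and
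seven \emph{inner} triangles $[v_k,u_{k+1},v_{k+1}]$. Its new edges form the
\emph{zigzag} loop $Z=(u_0,v_0,u_1,v_1,\dots,u_6,v_6)$ of length $14$.
\item An \emph{adder} on two vertex-disjoint loops $P,Q$ of length $7$ has
seven new vertices $w_k$. The $21$ edges among them split into the three loops
$H_r=(w_0,w_r,w_{2r},\dots,w_{6r})$, for $r=1,2,3$. The adder consists of the
seven \emph{Fano} triangles $[w_k,w_{k+1},w_{k+3}]$, a tube from $P$ to $H_1$,
and a tube from $Q$ to $H_2$.
\end{itemize}
Table~\ref{tab:triangles} lists the boundaries of the four kinds of triangles.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Kind & Boundary of the $k$th triangle & Sum over $k$ & Pivot edge\\
\midrule
cone  & $[o,u_k]+[u_k,u_{k+1}]-[o,u_{k+1}]$ & $P$ & $[u_k,u_{k+1}]$\\
outer & $[u_k,v_k]+[v_k,u_{k+1}]-[u_k,u_{k+1}]$ & $Z-P$ & $[u_k,v_k]$\\
inner & $[v_k,u_{k+1}]+[u_{k+1},v_{k+1}]-[v_k,v_{k+1}]$ & $Z-H$ & $[v_k,v_{k+1}]$\\
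Fano  & $[w_k,w_{k+1}]+[w_{k+1},w_{k+3}]-[w_k,w_{k+3}]$ & $H_1+H_2-H_3$ & $[w_k,w_{k+3}]$\\
\bottomrule
\end{tabular}
\caption{The triangles of the construction. The last column is used only in
Claim~\ref{clm:peel}.}
\label{tab:triangles}
\end{table}

The algorithm follows the rounds of Lemma~\ref{lem:network}. It represents
each entry of each list by a loop of length $7$. Every loop $C$ that it creates
gets a \emph{label} $a_C\in\Z^d$, with the convention $a_{-C}=-a_C$.

\medskip
\noindent\textbf{Algorithm \textsc{Reduce$\calG$To$\calB_2$}}
\begin{enumerate}
\item Represent each initial entry $e_i$ by a loop $E_i$ on seven new
vertices, labeled $e_i$. Represent each zero appended in any round by a loop
on seven new vertices, labeled $0$, and put a cone on it.
\item Go through the rounds in order. For each pair $(p,q)$, represented by
loops $P,Q$, attach one adder on $P,Q$ and one on $P,-Q$. In these two adders,
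label $H_1$ and its zigzag by $p$, label $H_2$ and its zigzag by $\pm q$, and
label $H_3$ by $p\pm q$. The two loops $H_3$ represent the two new entries.
\item For each $j$, put a cone on the loop $C_j$ that represents $Ae_j$ in the
last list. Call it the $j$th \emph{output cone}.
\end{enumerate}

Different entries are represented on disjoint sets of vertices, so every step
is well defined. All edges and triangles added by a cone or an adder contain
one of its new vertices, so no simplex is created twice. We obtain a 2-complex
$\calK$, say with $m$ edges. \emph{Each edge is either a spoke or lies on
exactly one labeled loop.} Sums over $C$ below run over the labeled loops, each
taken in one orientation.

Define a $d\times m$ matrix and a scalar by
\[
\Phi=\sum_C\frac{a_C\,C^\top}{|C|},\qquad \mu=\frac{5\cdot2^T-4}{7}.
\]
Thus $\Phi$ sends an edge oriented along $C$ to $a_C/|C|$, and sends spokes to
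$0$. For a 2-chain $f$, let $Xf\in\R^n$ be the vector whose $j$th entry is the
average of $f$ over the seven triangles of the $j$th output cone. The new
right-hand side and the map back from solutions are
\begin{equation}\label{eq:maps}
\gamma=\Phi^\top b,\qquad x=Xf/\mu.
\end{equation}

\subsection{Algorithm Runtime and Problem Size}\label{sec:size}

Each list entry accounts for $O(1)$ simplices, so $\calK$ has size $O(sT^2)$
and is built in that time. A vertex has at most $10$ neighbors in the block
that creates it. It gains at most $4$ more, either from two tubes in the next
round or from an output cone. Hence all degrees are at most $14$.

The value of $\gamma$ along a loop $C$ is $a_C^\top b/|C|$. We get all these
numbers in time $O(sT^2)$ by running the rounds on the scalars
$b(1),\dots,b(d)$. Since $\gamma$ is a combination of loops,
$\partial_1\gamma=0$. Computing $x$ from $f$ takes time $O(n)$.

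\subsection{Relation Between Exact and Approximate Solutions}

\begin{lemma}\label{lem:identities}
The following hold.
\begin{enumerate}
\item[(a)] $\Phi\Phi^\top=\sum_C a_Ca_C^\top/|C|=\mu I$.
\item[(b)] $\Phi\partial_2=AX$.
\item[(c)] For every $x\in\R^n$ there is a 2-chain $f$ with
$\partial_2f=\Phi^\top Ax$ and $Xf=\mu x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first equality holds because the labeled loops share no edges. Step~1
contributes $I/7$ to the sum. By \eqref{eq:parallelogram}, the two adders for
a pair $(p,q)$ contribute
\[
2\Big(\frac1{14}+\frac17\Big)(pp^\top+qq^\top)+\frac27\,(pp^\top+qq^\top)
=\frac57\,(pp^\top+qq^\top),
\]
where the first term comes from the zigzags, $H_1$, and $H_2$, and the second
from $H_3$. Again by \eqref{eq:parallelogram}, the sum of $aa^\top$ over the
entries $a$ of the list is $2^rI$ after $r$ rounds. The total is therefore
$\big(\frac17+\frac57\sum_{r=0}^{T-1}2^r\big)I=\mu I$.

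(b) Apply $\Phi$ to the boundaries in Table~\ref{tab:triangles}. A triangle in
a tube whose loops have label $a$ gives
$\frac a{14}+\frac a{14}-\frac a7=0$. A Fano triangle gives
$\frac17(a_{H_1}+a_{H_2}-a_{H_3})=0$. A triangle in a cone on $P$ gives
$a_P/7$. This is $0$ for the cones of Step~1, and $Ae_j/7$ for the $j$th
output cone. These are exactly the columns of $AX$.

(c) Write $y\equiv y'$ if $y-y'$ is the boundary of a 2-chain that vanishes on
the output cones. For $z\in\R^d$, let $Jz=\sum_iz(i)E_i$. We claim that
$C\equiv Ja_C$ for every labeled loop. This is trivial for $E_i$, and a zero
loop of Step~1 bounds its cone. Table~\ref{tab:triangles} gives
$P\equiv Z\equiv H$ in a tube and $H_3\equiv H_1+H_2$ in an adder, so the claim
follows by induction. By (a),
\[
\Phi^\top Ax=\sum_C\frac{a_C^\top Ax}{|C|}\,C
\equiv J\sum_C\frac{a_Ca_C^\top}{|C|}\,Ax
=\mu JAx\equiv\sum_j\mu\,x(j)\,C_j .
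\]
The last expression is the boundary of the 2-chain with value $\mu x(j)$ on all
triangles of the $j$th output cone. Adding to it the 2-chain that witnesses the
congruence gives $f$.
\end{proof}

By (a), we have $\norm{\Phi^\top z}_2=\sqrt\mu\norm z_2$ and
$\norm{\Phi y}_2\le\sqrt\mu\norm y_2$ for all $z$ and $y$.

\begin{lemma}\label{lem:solutions}
Let $\epsilon\in[0,1]$. If $f$ solves $\lea(\partial_2,\gamma,\epsilon)$, then
$x=Xf/\mu$ solves $\lea(A,b,\epsilon)$.
\end{lemma}

\begin{proof}
By (c), $\Phi^\top\Pi_Ab$ lies in $\im(\partial_2)$. By (b),
$\partial_2^\top\Phi^\top(b-\Pi_Ab)=X^\top A^\top(b-\Pi_Ab)=0$. Hence
$\Pi_{\partial_2}\gamma=\Phi^\top\Pi_Ab$. Now (a) and (b) give
$\Phi(\partial_2f-\Pi_{\partial_2}\gamma)=\mu(Ax-\Pi_Ab)$, and so
\[
\norm{Ax-\Pi_Ab}_2
\le\frac{\norm{\partial_2f-\Pi_{\partial_2}\gamma}_2}{\sqrt\mu}
\le\frac{\epsilon\norm{\Phi^\top\Pi_Ab}_2}{\sqrt\mu}
=\epsilon\norm{\Pi_Ab}_2. \qedhere
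\]
\end{proof}

\subsection{Bounding the Condition Number of the New Matrix}

\begin{claim}\label{clm:peel}
Every 2-chain $f$ satisfies
$\norm f_1\le2^{6T+5}\big(\norm{\partial_2f}_1+\norm{Xf}_1\big)$.
\end{claim}

\begin{proof}
Let $\beta=\norm{\partial_2f}_1+\norm{Xf}_1$. Write $f=g+h$, where $h$ is the
part of $f$ on the output cones. On a spoke, $\partial_2f$ is the difference of
the values of $f$ on two consecutive triangles of the cone. So each of the
seven values on a cone differs from their average by at most the
$\ell_1$-norm of $\partial_2f$ on the spokes of that cone. This gives
$\norm h_1\le7\beta$. A triangle has three edges, so
$\norm{\partial_2g}_1\le\beta+3\norm h_1\le22\beta$.

Divide the other triangles into $S=3T+1$ stages. The cones of Step~1 come
first. Each round then gives three stages: its outer triangles, its inner
triangles, and its Fano triangles. The pivot edge of a triangle
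(Table~\ref{tab:triangles}) lies in no other triangle of the same or an earlier
stage. This is clear for the cones. In an adder, each pivot contains a new
vertex, so no other block of the same or an earlier round contains it. Within
the adder, the only other triangle on an outer pivot is inner, the only other
triangle on an inner pivot is Fano, and a Fano pivot lies in no other triangle.

Let $g'$ be the part of $g$ in the last stage. Up to sign, the values of $g'$
are the values of $\partial_2g$ on the pivots of that stage. Hence
\[
\norm{g'}_1\le\norm{\partial_2g}_1
\qquad\text{and}\qquad
\norm{\partial_2(g-g')}_1\le4\norm{\partial_2g}_1 .
\]
Repeating this with $g-g'$ and the previous stage, and so on, we get
$\norm g_1\le(1+4+\dots+4^{S-1})\cdot22\beta$. Therefore
$\norm f_1\le\frac{22}3(4^S-1)\beta+7\beta\le8\cdot4^S\beta=2^{6T+5}\beta$.
\end{proof}

\begin{lemma}\label{lem:condition}
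$\kappa(\partial_2)=O\big(2^{6T}\sqrt{\mu m}\,\kappa(A)\big)$.
\end{lemma}

\begin{proof}
Degrees are bounded, so every row and column of $\partial_2$ has $O(1)$ nonzero
entries, all $\pm1$. Thus $\sigma_{\max}(\partial_2)=O(1)$.

Take any $f\perp\ker(\partial_2)$ with $\norm{\partial_2f}_2=1$. Write
$Xf=x_0+x_1$ with $x_0\in\ker(A)$ and $x_1\perp\ker(A)$. By
Lemma~\ref{lem:identities}(b), $Ax_1=\Phi\partial_2f$, so
$\norm{x_1}_2\le\sqrt\mu/\sigma_{\min}(A)\le\sqrt\mu\,\kappa(A)$.
Lemma~\ref{lem:identities}(c), applied to $x_0/\mu$, gives
$f_0\in\ker(\partial_2)$ with $Xf_0=x_0$. As $f\perp f_0$,
Claim~\ref{clm:peel} yields
\[
\norm f_2\le\norm{f-f_0}_2
\le2^{6T+5}\big(\norm{\partial_2f}_1+\norm{x_1}_1\big)
\le2^{6T+5}\big(\sqrt m+\sqrt{n\mu}\,\kappa(A)\big).
\]
The right-hand side therefore bounds $1/\sigma_{\min}(\partial_2)$. Finally,
$n\le m$ and $\mu\ge6/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
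Section~\ref{sec:size} gives the runtime, item~1, and $\partial_1\gamma=0$.
Lemma~\ref{lem:solutions} gives item~2. Since $\mu\le2^T\le8s^2U^2$ and
$m=O(sT^2)$, item~3 follows from Lemma~\ref{lem:condition} and
$\norm\gamma_2=\sqrt\mu\norm b_2$.
\end{proof}

If $b$ is integral, then so is $14\gamma$. Scaling a right-hand side only
scales the solutions, so the new instance can be taken to be integral too.

\appendix

\section{Reducing Boundary Equations to Combinatorial Laplacian Equations}
\label{sec:laplacian}

The substitution $f=\partial_2^\top y$ below is the one used in \cite{DKGZ22}.
Here it costs no accuracy, because $\partial_1\gamma=0$.

\begin{proof}[Proof of Theorem~\ref{thm:laplacian}]
Take $\calK$ and $\gamma$ from Theorem~\ref{thm:reduction}, and output
$\lea(\calL_1,\gamma,\epsilon)$. Degrees are bounded, so each row of the
symmetric matrix $\calL_1$ has $O(1)$ nonzero entries, each of magnitude
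$O(1)$. Thus $\calL_1$ can be written down in time $O(m)$, and
$\sigma_{\max}(\calL_1)=O(1)$.

The two summands of
$\calL_1=\partial_1^\top\partial_1+\partial_2\partial_2^\top$ have the
orthogonal images $\im(\partial_1^\top)$ and $\im(\partial_2)$. Since
$\gamma\perp\im(\partial_1^\top)$, we get
$\Pi_{\calL_1}\gamma=\Pi_{\partial_2}\gamma$. Given a solution $y$, compute
$f=\partial_2^\top y$ in time $O(m)$. Then
\[
\norm{\partial_2f-\Pi_{\partial_2}\gamma}_2
=\norm{\Pi_{\partial_2}(\calL_1y-\Pi_{\calL_1}\gamma)}_2
\le\epsilon\norm{\Pi_{\partial_2}\gamma}_2 .
\]
So $f$ solves $\lea(\partial_2,\gamma,\epsilon)$, and
Theorem~\ref{thm:reduction} converts it into a solution to
$\lea(A,b,\epsilon)$.

By the same orthogonality, each nonzero eigenvalue of $\calL_1$ is an
eigenvalue of $\partial_2\partial_2^\top$ or of $\partial_1\partial_1^\top$. In
the first case it is at least $\kappa(\partial_2)^{-2}$. In the second case it
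is at least $\nu^{-2}$, where $\nu\le m$ is the number of vertices. Indeed, a
unit eigenvector $z$ of $\partial_1\partial_1^\top$ with nonzero eigenvalue sums
to zero on each connected component. It therefore has an entry of magnitude at
least $\nu^{-1/2}$ that is joined to an entry of the opposite sign by a path
with fewer than $\nu$ edges. Cauchy--Schwarz along this path gives
$\|\partial_1^\top z\|_2^2\ge\nu^{-2}$. Hence
$\kappa(\calL_1)\le\poly(N,U)\,\kappa(A)^2$, and all requirements of
Definition~\ref{def:slec} are met.
\end{proof}

\end{document}
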